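# A short proof that helium does not bind a third electron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Liang's theorem that the helium anion has no ground state. The only numerical input about helium is the textbook variational bound $E\le-(27/16)^2$. Every constant can be checked by hand.

## 1. The theorem and what is new

Let $h=-\frac12\Delta-2/|x|$, and let $E_N$ be the bottom of the spectrum of

$$H_N=\sum_{i=1}^N h_{x_i}+\sum_{i<j}\frac1{|x_i-x_j|}\qquad\text{on }\ \bigwedge\nolimits^N L^2(\mathbb R^3;\mathbb C^2).$$

**Theorem 1.** *$E_3=E_2$, and $H_3$ has no ground state.*

**Previous work.** Lieb's bound $N<2Z+1$ [6] excludes ground states of $H_N$ only for $N\ge5$. Theorem 1 was proved by Liang [5]. Shelley, Yang and Tartakovsky [8] independently obtained similar results with computer assistance; I know their preprint only through the account in [5].

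Liang's proof is the only analytic one I know. It uses:

- a lower bound on the first excited level of helium;
- an enclosure of $E_2$ of width below $0.002$, from a correlated trial function and Bazley's numerical lower bound [2];
- overlap and weighted-norm estimates for that trial function;
- a constrained variational problem, solved by a log-convexity lemma.

**What is new.** The proof below needs none of these ingredients. It still yields a coercive estimate (Theorem 4) of the same form as [5, Theorem 3.2]. There are three main changes.

1. We write the wave function as helium times an orbital, plus a remainder, as Liang does. Our decomposition is *not orthogonal*. Instead, the remainder has no doubly occupied hydrogenic $1s$ level. Its energy can then be estimated from the hydrogen spectrum, without a gap or overlap bound for helium.
2. This decomposition has one free parameter. We use it to give the orbital a node on the unit sphere. Explicit Hardy inequalities then replace the variational problem.
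3. All the required information on the size of helium follows from one moment recursion.

**Borrowed ideas.** From [5] I take the general strategy, the formula for the exchange term, the use of completed squares and a resolvent integral to reduce the repulsion to second moments, and the last Hardy weight in Section 6. Bounding a repulsion below by Cauchy–Schwarz goes back to Bazley [2] and Hill [3]. Lemma 2 is an integrated version of the Schrödinger inequalities of [1, 4]. No result of these papers is assumed.

## 2. Notation and standard facts

Throughout, $x,y,z\in\mathbb R^3$, $r=|x|$ and $V_{xy}=|x-y|^{-1}$. Functions are real unless stated otherwise, and energies are quadratic forms on $H^1$. We use three standard facts.

**Hydrogen.** The negative spectrum of $h$ consists of the eigenvalues $-2/n^2$, $n\ge1$. The ground state $e_0=\sqrt{8/\pi}\,e^{-2r}$ has expectations

$$\langle r^{-1}\rangle=2,\qquad\langle r\rangle=\langle r^2\rangle=\tfrac34 .$$

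Every normalized state with $n=2$ has $\langle r^{-1}\rangle=\frac12$ and $\langle r\rangle\le3$.

**The HVZ theorem** [7, §XIII.5], [10]. The essential spectrum of $H_N$ is $[E_{N-1},\infty)$. In particular $E_3\le E_2$.

**Helium.** Let $E$ be the bottom of the spectrum of $h_x+h_y+V_{xy}$ on $L^2(\mathbb R^6)$. The trial function $e^{-\alpha(|x|+|y|)}$ has energy $\alpha^2-\frac{27}8\alpha$. Hence

$$E\le-\left(\tfrac{27}{16}\right)^2<-2.845,\qquad I:=-2-E>\tfrac12\left(\tfrac{13}{10}\right)^2. \tag{1}$$

Since $E<-2$, it is an isolated simple eigenvalue. Its normalized eigenfunction $\varphi\in H^2$ is continuous and strictly positive, and decays exponentially, both pointwise and in $H^1$ [7, §§XIII.11–12], [9, Part C]. By uniqueness, $\varphi$ is symmetric and invariant under simultaneous rotations. Multiplying it by the spin singlet shows that $E_2=E$.

## 3. The size of helium

By rotation invariance, averaging $\varphi(x,y)$ over the direction of $x$ gives the same function as averaging over the direction of $y$. Let $\varphi_1$ be $\varphi$ minus this average, and put

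$$m_j=\int r^j\varphi(x,y)^2\,dx\,dy,\qquad m_*=\int r^2\varphi_1(x,y)^2\,dx\,dy .$$

**Lemma 2.** *We have $m_2+m_*\le\frac85$ and $m_6\le8m_4$.*

*Proof.* The mean of $|x-y|$ over the sphere $|y|=s$ is $r+s^2/(3r)$ if $s\le r$. If $s>r$, it is smaller than this expression by $(s-r)^3/(3rs)$. Therefore

$$\int|x-y|\,e_0(y)^2\,dy\le r+\frac1{4r}.$$

Fix $x$ and let $\chi=\varphi(x,\cdot)$. By Cauchy–Schwarz,

$$\langle\chi,V_{xy}\chi\rangle\ge\frac{\langle e_0,\chi\rangle^2}{r+1/(4r)}\ge\nu(r)\langle e_0,\chi\rangle^2,\qquad \nu(r):=\frac1r-\frac1{4r^2}\le1 .$$

Also $h+2\ge\frac32$ on $e_0^\perp$. Since $e_0$ is radial, $\|\chi\|^2-\langle e_0,\chi\rangle^2\ge\|\varphi_1(x,\cdot)\|^2$. Thus

$$\langle\chi,(h_y+2+V_{xy})\chi\rangle\ge\nu\|\chi\|^2+\left(\tfrac32-\nu\right)\|\varphi_1(x,\cdot)\|^2. \tag{2}$$

For $j\ge2$, pairing the eigenvalue equation with $r^j\varphi$ gives

$$\frac12\int r^j|\nabla_x\varphi|^2+Im_j+\int r^j\varphi\,(h_y+2+V_{xy})\varphi=2m_{j-1}+\frac{j(j+1)}4m_{j-2}. \tag{3}$$

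Expanding $\int r^j(\partial_r\varphi+\frac{13}{10}\varphi)^2\ge0$ and using (1), we get

$$\frac12\int r^j(\partial_r\varphi)^2+Im_j\ge\frac{13}{20}(j+2)m_{j-1}.$$

The angular part of the first term in (3) is at least $\int r^{j-2}\varphi_1^2$, because the first nonzero eigenvalue of $-\Delta_{S^2}$ is $2$. Moreover,

$$\frac32-\nu+\frac1{r^2}=\frac32-\frac1r+\frac5{4r^2}\ge\frac{13}{10}.$$

Inserting these bounds and (2) into (3) yields the recursion

$$(13j+6)\,m_{j-1}+26\int r^j\varphi_1^2\le5(j^2+j+1)\,m_{j-2}.$$

For $j=2,3,6,7$ it gives

$$32m_1+26m_*\le35,\qquad 45m_2\le65m_1,\qquad 84m_5\le215m_4,\qquad 97m_6\le285m_5 .$$

Hence $m_2+m_*\le\frac{13}{288}(32m_1+26m_*)\le\frac{455}{288}<\frac85$, and $m_6\le\frac{285}{97}\cdot\frac{215}{84}\,m_4<8m_4$. ∎

## 4. The decomposition

From now on, $\psi\in H^1(\mathbb R^9)$ is a real scalar function with $\psi(y,x,z)=-\psi(x,y,z)$. Put

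$$H_0=h_x+h_y+h_z,\qquad Q(\psi)=\langle\psi,(H_0+V_{xy}+V_{xz}+V_{yz}-E)\psi\rangle .$$

For $g\in L^2(\mathbb R^3)$ define

$$(Rg)(z)=\int\varphi(x,z)g(x)\,dx,\qquad \Phi_g=g(x)\varphi(y,z)-g(y)\varphi(x,z).$$

The operator $R$ is self-adjoint and maps $L^2$ into $H^1$. Expanding the square gives

$$\tfrac12\|\Phi_g\|^2+\|Rg\|^2=\|g\|^2. \tag{4}$$

Given $f\in H^1(\mathbb R^3)$, set

$$\eta=\psi-\Phi_f,\qquad\zeta(x)=\int\varphi(y,z)\,\eta(x,y,z)\,dy\,dz,\qquad u=f+\zeta .$$

Then $u=\int\varphi(y,z)\psi\,dy\,dz+R^2f$. Equivalently,

$$\langle g,u\rangle=\tfrac12\langle\Phi_g,\psi\rangle+\langle Rg,Rf\rangle\qquad\text{for all }g\in L^2. \tag{5}$$

**Lemma 3.** *There is a unique $f\in H^1(\mathbb R^3)$ such that*

$$\text{(a)}\ \ \int e_0(y)e_0(z)\,\eta(\cdot,y,z)\,dy\,dz=0,\qquad\qquad\text{(b)}\ \ \int_{|x|=1}u=0 .$$

*Proof.* Let $c=\langle e_0,Re_0\rangle>0$ and $f_0=c^{-1}\int e_0(y)e_0(z)\psi\,dy\,dz$. Antisymmetry gives $\langle e_0,f_0\rangle=0$. Condition (a) reads

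$$cf-\langle e_0,f\rangle Re_0=cf_0 .$$

Its solutions are exactly $f=f_0+t\,Re_0$ with $t\in\mathbb R$. The term $t\,Re_0$ adds $tR^3e_0$ to $u$. Since $R^3e_0$ is continuous and strictly positive, exactly one $t$ satisfies (b). ∎

We fix this $f$ and prove the following estimate.

**Theorem 4.** $\displaystyle Q(\psi)\ge\tfrac1{100}\|\nabla u\|^2+\tfrac1{200}\|\eta\|^2 .$

*Proof of Theorem 1 from Theorem 4.* If the right side vanishes, then $\eta=0$ and $f=u=0$, so $\psi=0$. Thus $Q(\psi)>0$ whenever $\psi\ne0$.

Let $\Psi\neq0$ be a fermionic three-electron function in $H^1$, possibly complex. In each of its eight spin components two spins agree, so that component is antisymmetric in the corresponding two positions. Relabel the variables and apply the above to the real and imaginary parts of each component. This gives $\langle\Psi,(H_3-E_2)\Psi\rangle>0$. Hence $E_3\ge E_2$, and $E_2$ is not an eigenvalue of $H_3$. The HVZ theorem gives $E_3\le E_2$. ∎

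### Two symmetry classes

The map $\psi\mapsto(u,\eta)$ is linear, bounded in $H^1$, and commutes with simultaneous rotations. Both sides of Theorem 4 are therefore rotation-invariant quadratic forms in $\psi$. They split when $\psi$ is written as its rotation average plus the rest. So it suffices to treat two cases.

- **Case S:** $u$ is radial, and hence vanishes at $r=1$. Put $\tau=m_*$.
- **Case N:** $u$ has mean zero on every sphere centered at the origin. Put $\tau=m_2$.

### The energy identity

We claim that

$$\tfrac12Q(\psi)=\langle u,hu\rangle+A+B+C, \tag{6}$$

where

$$\begin{aligned}
A&=\int V_{xz}\,\big(f(x)\varphi(y,z)+\eta\big)^2,\\
B&=\tfrac12\int V_{xy}\,\psi^2+\langle Rf,(h-E)Rf\rangle,\\
C&=\tfrac12\langle\eta,(H_0-E)\eta\rangle-\langle\zeta,h\zeta\rangle .
\end{aligned}$$

To see this, let $L=H_0+V_{xz}+V_{yz}-E$, $F=f(x)\varphi(y,z)$ and $F'=f(y)\varphi(x,z)$. Since $L$ commutes with the exchange of $x$ and $y$,

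$$\tfrac12\langle\psi,L\psi\rangle=\langle F+2\eta,LF\rangle-\langle F',LF\rangle+\tfrac12\langle\eta,(H_0-E)\eta\rangle+\langle\eta,V_{xz}\eta\rangle .$$

The operator $K_{yz}=h_y+h_z+V_{yz}-E$ annihilates $F$, and likewise $K_{xz}$ annihilates $F'$. Writing $L=K_{yz}+h_x+V_{xz}$ gives

$$\langle F+2\eta,LF\rangle=\langle f+2\zeta,hf\rangle+\langle F+2\eta,V_{xz}F\rangle .$$

Writing $L=K_{yz}+K_{xz}-(h_z-E)$ gives

$$-\langle F',LF\rangle=\langle Rf,(h-E)Rf\rangle .$$

Finally, $\langle f+2\zeta,hf\rangle=\langle u,hu\rangle-\langle\zeta,h\zeta\rangle$. Adding $\frac12\int V_{xy}\psi^2$ proves (6).

## 5. Estimates for the three terms

Put

$$\ell=\sqrt{r^2+m_2},\qquad\xi=\eta-\zeta(x)\varphi(y,z),\qquad G=\int\frac{\xi^2}{|x-z|+2\ell}.$$

**Lemma 5 (opposite spins).** $\displaystyle A\ge\int\frac{u^2}{\ell}+G.$

*Proof.* For real $a,b$ and positive $s,\ell$,

$$\frac{(a+b)^2}s=\frac{3\ell^2-s^2}{2\ell^3}a^2+\frac{2ab}\ell+\frac{b^2}{s+2\ell}+\frac{2\ell}{s(s+2\ell)}\left(b+\frac{(\ell-s)(s+2\ell)}{2\ell^2}a\right)^2 .$$

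Take $s=|x-z|$, $a=u(x)\varphi(y,z)$ and $b=\xi$, so that $a+b=F+\eta$. Drop the last term and integrate. For fixed $x$,

$$\int|x-z|^2\varphi(y,z)^2\,dy\,dz=\ell^2,\qquad\int\varphi(y,z)\,\xi\,dy\,dz=0 .$$

So the first three terms give $\int u^2/\ell$, $0$ and $G$. ∎

**Lemma 6 (the remainder).** $C+G\ge\frac1{400}\|\eta\|^2$.

*Proof.* The operator $\bar h=\min(h,-\frac13)$ has spectrum $\{-2,-\frac12,-\frac13\}$. The difference $k=h-\bar h$ satisfies $k\ge0$ and $k\ge h+\frac13$. By antisymmetry and Cauchy–Schwarz,

$$\tfrac12\langle\eta,(k_x+k_y+k_z)\eta\rangle\ge\langle\eta,k_x\eta\rangle\ge\langle\zeta,k\zeta\rangle\ge\langle\zeta,h\zeta\rangle+\tfrac13\|\zeta\|^2 .$$

Expand $\eta$ in the joint eigenspaces of $\bar h_x,\bar h_y,\bar h_z$. By Lemma 3(a) and antisymmetry, no component has two electrons in $e_0$. Let

$$\sigma=\sigma_x+\sigma_y+\sigma_z$$

be the part of $\eta$ with one electron in $e_0$ and two in the $n=2$ shell. The subscript names the electron in $e_0$. The sum $\bar h_x+\bar h_y+\bar h_z$ equals $-3$ on $\sigma$. On the other components it is at least $-\frac{17}6>-2.84$. Its expectation is therefore at least $-2.84\|\eta\|^2-0.16\|\sigma\|^2$. With (1), this gives

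$$C\ge\tfrac1{400}\|\eta\|^2+\tfrac13\|\zeta\|^2-\tfrac2{25}\|\sigma\|^2. \tag{7}$$

It remains to bound $\sigma$. By Lemma 2,

$$|x-z|+2\ell\le T:=3r+\frac8{5r}+|z| .$$

Any two of $\sigma_x,\sigma_y,\sigma_z$ lie in different shells in two variables. As $T$ is a sum of one-electron terms, it has no matrix elements between them. The hydrogenic expectations of Section 2 now give

$$\langle\sigma,T\sigma\rangle\le\left(\tfrac94+\tfrac{16}5+3\right)\|\sigma_x\|^2+\left(9+\tfrac45+3\right)\|\sigma_y\|^2+\left(9+\tfrac45+\tfrac34\right)\|\sigma_z\|^2 .$$

Since $\sigma$ is antisymmetric in $x,y$, we have $\|\sigma_x\|=\|\sigma_y\|$, and so $\langle\sigma,T\sigma\rangle\le11\|\sigma\|^2$. By Cauchy–Schwarz and (4),

$$\|\sigma\|^2=\langle\sigma,\eta\rangle=\langle\sigma,\xi\rangle+\tfrac12\langle\sigma,\Phi_\zeta\rangle\le\|\sigma\|\left(\sqrt{11\,G}+\frac{\|\zeta\|}{\sqrt2}\right).$$

Hence $\|\sigma\|^2\le(11+\frac32)(G+\frac13\|\zeta\|^2)$. Inserting this into (7) proves the lemma. ∎

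**Lemma 7 (equal spins).** *Let $M=r^2+m_2+2\tau+4/r^2$. Then $\displaystyle B\ge\int\frac{u^2}{\sqrt M}$.*

*Proof.* Let $(r^2+r^{-1})g\in L^2$, with $g$ radial in Case S. We first show that

$$\tfrac12\int|x-y|^2\Phi_g^2+\tfrac85\|Rg\|^2\le\int Mg^2. \tag{8}$$

Expand $|x-y|^2=|x|^2+|y|^2-2x\cdot y$ and put $a=R\big((r^2-4)g\big)$. Writing $x_1,x_2,x_3$ for the coordinates of $x$, the left side of (8) equals

$$\int(r^2+m_2)g^2+2\sum_{i=1}^3\|R(x_ig)\|^2-2\langle a,Rg\rangle-\tfrac{32}5\|Rg\|^2 .$$

Cauchy–Schwarz gives $\sum_i\|R(x_ig)\|^2\le m_2\|g\|^2$. If $g$ is radial, then $x_ig$ has zero spherical means. We may then replace $\varphi$ by $\varphi_1$ in $R(x_ig)$, which replaces $m_2$ by $m_*$. So in both cases the sum is at most $\tau\|g\|^2$.

The last two terms together are at most $\frac5{32}\|a\|^2$. By Cauchy–Schwarz and Lemma 2,

$$\|a\|^2\le\|g/r\|^2\int r^2(r^2-4)^2\varphi^2=(m_6-8m_4+16m_2)\|g/r\|^2\le\tfrac{128}5\|g/r\|^2 .$$

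This proves (8).

Now fix $t>0$. Apply the inequality $p^2/s\ge2pq-sq^2$, valid for $s>0$, to the pairs $(p,q)=(\psi,\Phi_g)$ and $(Rf,Rg)$. By (4), (5) and (8),

$$\frac12\int\frac{\psi^2}{|x-y|^2+t^2}+\frac{\|Rf\|^2}{\frac85+t^2}\ge2\langle g,u\rangle-\int(M+t^2)g^2 .$$

The choice $g=u/(M+t^2)$ is admissible and makes the right side $\int u^2/(M+t^2)$. Integrate in $t$, using $\frac2\pi\int_0^\infty(s+t^2)^{-1}dt=s^{-1/2}$. We obtain

$$\tfrac12\int V_{xy}\psi^2+\sqrt{\tfrac58}\,\|Rf\|^2\ge\int\frac{u^2}{\sqrt M}.$$

The left side is at most $B$, because $h-E\ge I>\sqrt{5/8}$. ∎

## 6. Proof of Theorem 4

Identity (6) and Lemmas 5–7 give

$$Q(\psi)\ge\|\nabla u\|^2-\int Wu^2+\tfrac1{200}\|\eta\|^2,\qquad W=\frac4r-\frac2\ell-\frac2{\sqrt M}.$$

It remains to prove

$$\int Wu^2\le0.99\,\|\nabla u\|^2. \tag{9}$$

By convexity of $s\mapsto s^{-1/2}$,

$$W\le\frac4r-\frac4{\sqrt{r^2+m_2+\tau+2/r^2}}. \tag{10}$$

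If $v$ is smooth and positive on an open interval $J$, and $w\in C_c^\infty(J)$, then expanding $\int_J(w'-wv'/v)^2\ge0$ gives

$$\int_J(w')^2\ge\int_J\frac{-v''}v\,w^2. \tag{11}$$

We use four instances. Each extends to $w\in H_0^1(J)$ by density and the classical Hardy inequality.

| $J$ | $v$ | $-v''/v$ |
|---|---|---|
| $(0,1)$ | $r(1-r)e^{-r}$ | $\dfrac4r-1$ |
| $(0,1)$ | $re^{-4r}$ | $\dfrac8r-16$ |
| $(1,\infty)$ | $\dfrac{r-1}{r+1}$ | $\dfrac4{(r-1)(r+1)^2}$ |
| $(0,\infty)$ | $\dfrac{r^2}{(r+1)^3}$ | $\dfrac{12}{r(r+1)^2}-\dfrac2{r^2}$ |

Put $w(r,\omega)=r\,u(r\omega)$ for $\omega\in S^2$. Then $w(\cdot,\omega)\in H_0^1(0,\infty)$ for almost every $\omega$, and

$$\|\nabla u\|^2=\iint\left((\partial_rw)^2+\frac{|\nabla_\omega w|^2}{r^2}\right)dr\,d\omega,\qquad\int Wu^2=\iint Ww^2\,dr\,d\omega .$$

**Case S.** Here $w$ vanishes at $r=1$, so we may treat the intervals $(0,1)$ and $(1,\infty)$ separately.

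On $(0,1)$ we have $\ell^2\le\frac{13}5$, so $2/\ell>1.2$. Therefore

$$W\le\frac4r-1.2\le0.98\left(\frac4r-1\right)+0.01\left(\frac8r-16\right).$$

On $(1,\infty)$, Lemma 2 and the binomial series give

$$r^2+m_2+m_*+\frac2{r^2}\le r^2+\frac53+\frac{25}{12r^2}\le r^2\left(1-\frac5{6r^2}\right)^{-2}.$$

The arithmetic–geometric mean inequality gives $(2r-2)(r+1)^2\le(4r/3)^3$. By (10), therefore,

$$W\le\frac{10}{3r^3}\le0.99\cdot\frac{27}{8r^3}\le0.99\cdot\frac4{(r-1)(r+1)^2}.$$

Now (9) follows from (11) and the first three rows of the table.

**Case N.** Here $m_2+\tau\le\frac{16}5$, so the square root in (10) is at most $r+\frac8{5r}$. Cauchy–Schwarz gives $(r+1)^2\le\frac{13}8(r^2+\frac85)$. Hence

$$W\le\frac{32/5}{r(r^2+8/5)}\le\frac{52/5}{r(r+1)^2}\le0.99\cdot\frac{12}{r(r+1)^2}.$$

Since $w(r,\cdot)$ has mean zero, $\int|\nabla_\omega w|^2d\omega\ge2\int w^2d\omega$. Now (9) follows from (11) and the last row of the table.

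This proves Theorem 4, and with it Theorem 1. ∎
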